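\documentclass[aps,pra,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Sharp Mixing Times of the M\"obius Quantum Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The M\"obius quantum walk is a Hadamard walk on a cycle of $N$ nodes with a twist $\alpha$. Moradi and Annabestani found the twists that make its limiting distribution uniform, and suggested that $\alpha$ can also optimize the mixing time $M_\epsilon$. We prove matching upper and lower bounds on $M_\epsilon$. For every fixed $\alpha$, we show that $M_\epsilon=\Theta(N/\epsilon)$ if and only if $1/\epsilon$ is polynomially bounded in $N$. At polynomial accuracies finer than order $1/N$, a twist at distance $\delta>0$ from resonance gives $M_\epsilon=\Theta(N/(\delta\epsilon))$. For every fixed algebraic $\alpha$ we find $\lim_{\epsilon\to0}\epsilon M_\epsilon=N\ln N/(2\pi)+O(N)$. These results include the ordinary Hadamard walk. There they determine the exact range of the $N/\epsilon$ law observed numerically by Kendon and Tregenna, and they show that the logarithm in the bound of Aharonov, Ambainis, Kempe and Vazirani is unavoidable in any bound proportional to $1/\epsilon$ that holds at all accuracies.
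\end{abstract}

\maketitle

\section{Introduction}

A quantum walk (QW) spreads ballistically, whereas a classical random walk diffuses \cite{Ambainis}. On a finite graph this difference is measured by the mixing time $M_\epsilon$, the time after which the time-averaged distribution stays within $\epsilon$ of its limit.

The basic example is the Hadamard quantum walk on a cycle (QWC). For an odd number $N$ of nodes, Aharonov \textit{et al.}\ \cite{AAKV} proved that the limiting distribution is uniform and that $M_\epsilon=O(N\ln N/\epsilon^3)$. Kendon and Tregenna \cite{KT,KT2} found numerically that $M_\epsilon$ behaves like $N/\epsilon$. They noted that strong fluctuations in time make such a bound hard to prove.

The limiting distribution is better understood. It is not uniform for even $N$ \cite{Bednarska}, but a phase in the coin can make it uniform \cite{Tregenna}. Kumar and Sabri \cite{KS} recently characterized equidistribution for general homogeneous walks in one dimension, with the limit of infinite time taken first.

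Moradi and Annabestani \cite{MA} introduced the M\"obius quantum walk (MQW), in which the walker makes $\alpha$ internal rotations per circuit. They showed that its limiting distribution is uniform unless $\alpha+N/2$ is an integer. They also argued from the eigenvalue spacings that $\alpha$ can be tuned to optimize the mixing time, but did not estimate that time.

Here we determine the order of $M_\epsilon$ at polynomial accuracy, including its dependence on $\alpha$ (Theorem~\ref{t1}). This proves the $N/\epsilon$ law for $\epsilon\ge N^{-A}$, for every $A$. We then show that the law fails at every superpolynomial accuracy (Theorem~\ref{t2}). Finally, we give a bound valid for all $\epsilon$, with leading term $N\ln N/(2\pi\epsilon)$, and show that its constant is optimal (Theorem~\ref{t3}). To our knowledge these statements are new even for the QWC.

Section~\ref{s2} fixes notation, and Sec.~\ref{s3} expresses the mixing error of the MQW in momentum space. Section~\ref{s4} treats polynomial accuracy and Sec.~\ref{s5} treats higher accuracy. Three technical facts are proved in the appendices.

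\section{Background}\label{s2}

Let $p_t(v)$ be the probability of finding the walker at node $v\in\Z_N$ after $t$ steps. The average $\bar p_T=T^{-1}\sum_{t=0}^{T-1}p_t$ converges to a limiting distribution $p_\infty$ \cite{AAKV}. As in Refs.~\cite{AAKV,KT}, we use the norm $\|f\|=\sum_v|f(v)|$ and put
\begin{equation}
M_\epsilon=\min\{T\ge1:\ \|\bar p_t-p_\infty\|\le\epsilon\ \text{ for all }t\ge T\}.
\end{equation}
The walker starts at node $0$ with an arbitrary internal state. We study the accumulated error
\begin{equation}
E_T=\sum_{t=0}^{T-1}(p_t-p_\infty),\qquad K=\sup_T\|E_T\| .
\end{equation}
The difference $p_t-p_\infty$ is a finite linear combination of powers $z^t$ with $|z|=1$, $z\ne1$. Hence $E_T$ is a continuous function evaluated along an orbit of a torus rotation. It follows that $K<\infty$, and that for $K'<K$ the times with $\|E_T\|>K'$ have bounded gaps. One such time lies within a bounded distance below $K'/\epsilon$, and there $\|E_T\|>\epsilon T$. Therefore
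\begin{equation}\label{K}
M_\epsilon\le\lceil K/\epsilon\rceil,\qquad \lim_{\epsilon\to0}\epsilon M_\epsilon=K .
\end{equation}

We write $h=2\pi/N$ and $\hat f(m)=\sum_vf(v)e^{-iqv}$, where $q=hm$ and $-N/2<m\le N/2$. The Cauchy--Schwarz inequality and Parseval's identity give
\begin{equation}\label{pars}
\max_m|\hat f(m)|\le\|f\|\le\Big(\sum_m|\hat f(m)|^2\Big)^{1/2}.
\end{equation}
Throughout, $N$ exceeds a sufficiently large absolute constant. The notation $X\lesssim Y$ means $X=O(Y)$, and $X\asymp Y$ means $X\lesssim Y\lesssim X$. Constants are absolute unless a dependence is indicated. They never depend on the internal state.

\section{M\"obius Quantum Walk}\label{s3}

The MQW \cite{MA} acts on a coin qubit $|s\rangle$, a rotation qubit $|r\rangle$ and the position $|v\rangle$. One step is $U=S(H\otimes I\otimes I)$, where $H$ is the Hadamard matrix and
\begin{equation}
S|s,r,v\rangle=|s\rangle\otimes e^{-i(-1)^s\pi\alpha\sigma_x/N}|r\rangle\otimes|v+(-1)^s\rangle .
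\end{equation}
For $\alpha=0$ this is the QWC. We measure the distance from resonance by
\begin{equation}
\delta=\operatorname{dist}(\alpha+N/2,\Z),\qquad
\Delta=\begin{cases}\delta,&\delta>0,\\ 1,&\delta=0.\end{cases}
\end{equation}

Decompose the initial internal state as $\sum_{\sigma=\pm1}\varphi_\sigma\otimes|\sigma\rangle$ in the eigenbasis of $\sigma_x$. The two sectors evolve separately and their position probabilities add. In sector $\sigma$, the Fourier transform reduces $U$ to the blocks
\begin{equation}
W(\kappa)=\begin{pmatrix}e^{-i\kappa}&0\\0&e^{i\kappa}\end{pmatrix}H,
\qquad \kappa\in\Gamma_\sigma=\frac{\sigma\pi\alpha}{N}+h\Z \pmod{2\pi}.
\end{equation}
Their determinant is $-1$ and their trace is $-i\sqrt2\sin\kappa$, so the eigenvalues are
\begin{equation}
\lambda_b(\kappa)=b\,e^{-ib\omega(\kappa)},\qquad b=\pm1,\qquad
\omega(\kappa)=\arcsin\frac{\sin\kappa}{\sqrt2}.
\end{equation}
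Since $|\omega|\le\pi/4$, the two bands are separated and the eigenprojections $P_b(\kappa)$ are smooth. The band edges are at $x_a=a\pi/2$, $a=\pm1$, and
\begin{equation}\label{u}
\omega(x_a+x)=a\,u(x),\qquad u(x)=\arcsin\frac{\cos x}{\sqrt2}.
\end{equation}

Label a pair of momenta $x^\pm=x\pm q/2$ by its midpoint $x$. Parseval's identity gives
\begin{equation}\label{pt}
\hat p_t(m)=\frac1N\sum_\sigma\sum_{x\in\Gamma_\sigma+q/2}
\langle W(x^-)^t\varphi_\sigma,\,W(x^+)^t\varphi_\sigma\rangle .
\end{equation}
Expand both matrices in eigenprojections. For different bands, the ratio $\lambda_b(x^+)/\lambda_{-b}(x^-)$ has nonpositive real part, so the partial sums of its powers are bounded. Within band $b$ the ratio is $e^{-ib\Omega}$, where
\begin{equation}\label{Om}
\Omega(x,q)=\omega(x^+)-\omega(x^-)=q\,\rho(x,q)\cos x .
\end{equation}
Here $\rho$ is $\sqrt2\sin(q/2)/q$ times the divided difference of $\arcsin$ at the points $\sin(x^\pm)/\sqrt2$. Thus $\rho$ is real analytic, $\rho\asymp1$ for $|q|\le\pi$, and $\rho(x_a,0)=1$.

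For $m\ne0$, only midpoints lying exactly on a band edge contribute to $p_\infty$. All midpoints belong to $(\pi/N)(\sigma\alpha+\Z)$. Hence $p_\infty$ is uniform when $\delta>0$, which is the criterion of Ref.~\cite{MA}. Moreover, a midpoint that is not on an edge is at distance at least $\pi\Delta/N$ from both edges.

We have $\hat E_T(0)=0$. For $m\neq0$, summing over time and using $(1-e^{-i\nu})^{-1}=(i\nu)^{-1}+O(1)$ for $0<|\nu|\le\pi$, we get
\begin{equation}\label{master}
\hat E_T(m)=\frac1N\sum_{\sigma,b}\ \sideset{}{'}\sum_{x\in\Gamma_\sigma+q/2}
w_{\sigma b}(x,q)\,\frac{1-e^{-ibT\Omega(x,q)}}{ib\,\Omega(x,q)}+O(1).
\end{equation}
The prime omits the edges, and $w_{\sigma b}=\langle P_b(x^-)\varphi_\sigma,P_b(x^+)\varphi_\sigma\rangle$.

The real part has a simpler form, which reflects the known fact that even moments do not depend on the initial coin state \cite{Konno}. The matrix $W(x^-)^{-t}W(x^+)^t$ lies in $SU(2)$, so the real part of its expectation in any unit vector is half its trace. These traces have the same sum in both sectors, because $\Gamma_-=-\Gamma_+$ and $W(-\kappa)=\overline{W(\kappa)}$. Consequently
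\begin{equation}\label{G}
\operatorname{Re}\hat E_T(m)=G_m(T)+O(1),\qquad
G_m(t)=\frac1N\sideset{}{'}\sum_{x\in\Gamma_++q/2}\gamma_x\frac{\sin\nu_xt}{\nu_x},
\end{equation}
where $\nu_x=|\Omega(x,q)|$ and $\gamma_x=\operatorname{tr}[P_b(x^-)P_b(x^+)]\in[0,1]$ is the same for both bands. Since $\gamma_x=1+O(|q|)$, we have $\gamma_x\ge1/2$ for $m=1,2$. Also $|G_m'|\le1$, so for real $t\ge0$
\begin{equation}\label{Gbound}
|G_m(t)|\le\|E_{\lfloor t\rfloor}\|+O(1),\qquad
|G_m(t)|\le\epsilon t+O(1)\quad\text{if }t\ge M_\epsilon .
\end{equation}

\section{MQW Mixing Time}\label{s4}

\subsection{Upper bounds}

Assign each midpoint in Eq.~\eqref{master} to a nearest edge, and write it as $x=x_a+h(n+\beta)$. Here $n$ is an integer, and $|\beta|\le1/2$ depends on $\sigma,a,m$. We call the terms with $n=0$ central. For $|x-x_a|\le\pi/2$,
\[
\frac{w_{\sigma b}(x,q)}{\rho(x,q)\cos x}
=-\frac{a\,w_{\sigma b}(x_a,q)}{\rho(x_a,q)\,(x-x_a)}+O(1).
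\]
Fix $0<\eta\le1/8$. The terms with $|n|>\eta N$ contribute $O_\eta(1/|q|)$. For the other noncentral terms we use $(n+\beta)^{-1}=n^{-1}+O(n^{-2})$ and $\sum_{1\le|n|\le\eta N}n^{-1}=0$. The result is
\begin{align}
\hat E_T(m)&=\sum_{\sigma,b,a}\frac{ab}{2\pi iq}\,
\frac{w_{\sigma b}(x_a,q)}{\rho(x_a,q)}\,\mathcal H_{\sigma ba}
+\hat Z_T(m)+O_\eta\Big(\frac N{|m|}\Big),\label{split}\\
\mathcal H_{\sigma ba}&=\sum_{1\le|n|\le\eta N}\frac1n\,
e^{-ibT\Omega(x_a+h(n+\beta),\,q)},\label{Hil}
\end{align}
where $\hat Z_T(m)$ is the sum of the central terms and $\hat Z_T(0)=0$.

Equation~\eqref{Om} gives $|\hat Z_T(m)|\lesssim N/(\Delta|m|)$, so $\|Z_T\|\lesssim N/\Delta$ by Eq.~\eqref{pars}. Appendix~\ref{aB} shows that also $\|Z_T\|\lesssim N+T/N$.

The sums \eqref{Hil} are always $O(\ln N)$. At polynomial times there is cancellation in them. We prove in Appendix~\ref{aA} that, for a suitable $\eta=\eta(A)$, they are $O_A(1)$ whenever $T\le N^A$. Since $\sum m^{-2}$ converges, Eq.~\eqref{pars} now yields
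\begin{align}
\|E_T\|&\le C_AN+C\min\{T/N,\,N/\Delta\}&&(T\le N^A),\label{poly}\\
\|E_T\|&\le CN\ln N+C\min\{T/N,\,N/\Delta\}&&(\text{all }T),\label{all}
\end{align}
with an absolute constant $C\ge1$.

Let $N^{-A}\le\epsilon\le1$ and $T\ge2C_{A+2}N/\epsilon$. Use Eq.~\eqref{poly} if $T\le N^{A+2}$ and Eq.~\eqref{all} otherwise. In both cases the first term is at most $\epsilon T/2$. The second term is at most $\epsilon T/2$ if $T\ge2CN/(\Delta\epsilon)$ or if $\epsilon\ge2C/N$. Hence
\begin{equation}\label{upper}
M_\epsilon\lesssim_A\frac N{\Delta\epsilon}\quad(\epsilon\ge N^{-A}),\qquad
M_\epsilon\lesssim\frac N\epsilon\quad(\epsilon\ge2C/N).
\end{equation}

\subsection{Lower bounds}

For $L>0$ and any continuous function $\chi$ with $|\chi|\le1$, Eq.~\eqref{Gbound} gives
\begin{equation}\label{test}
\mathcal I:=\frac1L\int_0^\infty e^{-t/L}\chi(t)G_m(t)\,dt
\le\epsilon L+O(1)+\frac{M_\epsilon}L\sup_{t\le M_\epsilon}|G_m(t)| .
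\end{equation}
We choose $\chi$ so that no term of $G_m$ contributes negatively.

First let $N^{-A}\le\epsilon\le1/(15N)$. For $m=1$ or $m=2$ there is a midpoint at distance exactly $\pi\Delta/N$ from $\pi/2$. Its frequency is $\nu_0\asymp\Delta/N^2$. Take this $m$ and $\chi(t)=\sin\nu_0t$. For every $\nu>0$,
\[
\frac1L\int_0^\infty e^{-t/L}\sin\nu_0t\,\sin\nu t\,dt
=\frac12\left[\frac1{1+L^2(\nu-\nu_0)^2}-\frac1{1+L^2(\nu+\nu_0)^2}\right]\ge0 .
\]
Keeping only the chosen midpoint, we obtain
\begin{equation}\label{I0}
\mathcal I\ge I_0:=\frac1{5N\nu_0}\asymp\frac N\Delta\qquad(L\ge1/\nu_0).
\end{equation}
The choice $L=I_0/(3\epsilon)$ satisfies this condition. The supremum in Eq.~\eqref{test} is $O_A(N/\Delta)$. Indeed, this follows from Eq.~\eqref{all} if $\Delta\le1/\ln N$. Otherwise $M_\epsilon$ is polynomially bounded by Eq.~\eqref{upper}, and Eq.~\eqref{poly} applies. Thus Eq.~\eqref{test} gives $M_\epsilon\gtrsim_AL\asymp N/(\Delta\epsilon)$.

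Next let $\epsilon\ge1/(15N)$, and take $m=1$ and $\chi=1$. If $N\le L\le N^2$, the midpoints with $1\le n\le\lceil N^2/(8L)\rceil$ have $0<\nu_x\lesssim1/L$. Therefore
\[
\mathcal I=\frac1N\sideset{}{'}\sum_x\frac{\gamma_xL}{1+L^2\nu_x^2}\ge c_1N
\]
for an absolute constant $0<c_1\le1/5$. For $\epsilon\le\epsilon_0:=c_1/3$, the value $L=c_1N/(3\epsilon)$ lies in $[N,N^2]$. Either $M_\epsilon>L$, or the supremum in Eq.~\eqref{test} is $O(N)$ by Eq.~\eqref{poly}. In both cases $M_\epsilon\gtrsim L$. We have proved the following.

\begin{theorem}\label{t1}
There are absolute constants $N_0,\epsilon_0,C_0>0$ such that, for all $N\ge N_0$, $\alpha\in\mathbb R$, $A>0$ and $N^{-A}\le\epsilon\le\epsilon_0$,
\[
\frac N\epsilon\lesssim_AM_\epsilon\lesssim_A\frac N{\Delta\epsilon}.
\]
Moreover, $M_\epsilon\asymp N/\epsilon$ if $\epsilon\ge C_0/N$, and $M_\epsilon\asymp_AN/(\Delta\epsilon)$ if $\epsilon\le1/(15N)$.
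\end{theorem}

For the QWC, $\Delta=1/2$ when $N$ is odd and $\Delta=1$ when $N$ is even. So the Kendon--Tregenna law holds at every polynomial accuracy and for both parities.

\section{MQW Mixing Time at High Accuracy}\label{s5}

\subsection{Failure of the $N/\epsilon$ law}

Fix $\alpha$ and an integer $J\ge2$. It suffices to treat one residue class of $N$ modulo $4$. Take $m=1$. The distances of the midpoints in Eq.~\eqref{G} from the nearest edge are $hy$, where $y\le N/4$ runs through
\[
Y=\big\{\,|k+(1+\alpha)/2\pm N/4|:\ k\in\Z\,\big\}\setminus\{0\}.
\]
This discrete set does not depend on $N$, and $\sum_{y\in Y,\,y\le J}1/y\ge\ln J$. By Eqs.~\eqref{u} and \eqref{Om}, the frequencies are
\begin{equation}
\nu(y)=u\big(h(y-\tfrac12)\big)-u\big(h(y+\tfrac12)\big)\asymp y/N^2 .
\end{equation}

No fixed nontrivial finite combination $\sum n_y\nu(y)$ vanishes identically in $h$. To see this, note that the Taylor series of $u$ at $0$ has a finite radius of convergence. Otherwise $\sin u=\cos x/\sqrt2$ and $u'\cos u=-\sin x/\sqrt2$ would hold throughout $\mathbb C$, which is impossible where $\cos x=\sqrt2$. If $y$ is the largest index with $n_y\ne0$, then $u(h(y+\frac12))$ has a strictly smaller radius of convergence than every other term, and cannot be cancelled. Each such combination is therefore bounded below in modulus by a power of $1/N$ when $N$ is large.

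Consider the Riesz product
\[
Q(t)=\prod_{y\in Y,\ y\le J}\big(1+\sin\nu(y)t\big)\ge0 .
\]
Choose $J'\ge J$, independent of $N$, so that $\nu(y)\ge2\sum_{y'\le J}\nu(y')$ for $J'<y\le N/4$. For these $y$, all frequencies of $Q(t)\sin\nu(y)t$ have modulus $\gtrsim N^{-2}$. For $y\le J'$, and in $Q$ itself, only finitely many integer combinations occur. So there is an $s=s(\alpha,J)$ such that every nontrivial combination that occurs has modulus at least $N^{-s}$ for large $N$.

Writing $\langle\cdot\rangle$ for the mean over $t\in[L,2L]$, we obtain, uniformly in $y$,
\[
\langle Q\rangle=1+O_{\alpha,J}(N^s/L),\qquad
\langle Q\sin\nu(y)t\rangle=\tfrac12\mathbf 1_{y\le J}+O_{\alpha,J}(N^s/L).
\]
The coefficients $\gamma_x/(N\nu_x)$ of $G_1$ are $\asymp N/y$, and their sum is $O_\alpha(N\ln N)$. For $L\ge N^{s+1}$ and large $N$ it follows that $\langle Q\rangle\le2$ and $\langle QG_1\rangle\gtrsim N\ln J$. Hence some $t\in[L,2L]$ satisfies $G_1(t)\ge4c_2N\ln J$, with $c_2>0$ absolute.

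If $\epsilon\le N^{-s-1}$, we may take $L=c_2N\ln J/\epsilon$. Then $G_1(t)\ge\epsilon t+2c_2N\ln J$, and Eq.~\eqref{Gbound} forces $M_\epsilon>t\ge L$. The integer $J$ was arbitrary. For fixed $\alpha$, the quantity $\Delta$ in Theorem~\ref{t1} takes at most two values, so we arrive at an exact criterion.

\begin{theorem}\label{t2}
Fix $\alpha\in\mathbb R$. For every $R$ there is an $A$ such that $M_\epsilon\ge RN/\epsilon$ for all sufficiently large $N$ and all $\epsilon\le N^{-A}$. Consequently, for any sequence $0<\epsilon_N\le\epsilon_0$,
\[
M_{\epsilon_N}=\Theta(N/\epsilon_N)\quad\Longleftrightarrow\quad\ln(1/\epsilon_N)=O(\ln N).
\]
\end{theorem}

\subsection{The logarithm and its constant}

We now evaluate $K$. Let $\eta$ be the absolute constant of Appendix~\ref{aC}, and put $J=\lfloor\eta N\rfloor$. For each side $\tau=\pm1$ of the edge $x_a$, let $\kappa_1,\dots,\kappa_J$ be the nearest momenta of $\Gamma_\sigma$ strictly on that side, in order of distance. Define
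\begin{equation}
F_{\sigma ba\tau}(v)=\frac1N\Big|\sum_{j=1}^Jj^{-1/2}e^{-ibT\omega(\kappa_j)}e^{i\kappa_jv}\Big|^2 .
\end{equation}
For every $T$ this function is nonnegative, with norm $\sum_{j\le J}1/j=\ln N+O(1)$. Its Fourier coefficients are
\[
\hat F_{\sigma ba\tau}(m)=\sum_{\kappa_j-\kappa_l=q}(jl)^{-1/2}e^{-ibT[\omega(\kappa_j)-\omega(\kappa_l)]}.
\]

Compare this sum, for $m\ne0$, with the terms of index $\tau n$, $n\ge1$, in Eq.~\eqref{Hil}. Terms with the same midpoint have the same phase, and $j,l=n+O(|m|)$. The terms with $n\le4|m|$ contribute $O(\ln2|m|)$ to either sum. Beyond that range $(jl)^{-1/2}=1/n+O(|m|/n^2)$, and the $O(|m|)$ unmatched terms at the far end contribute $O(1)$. Thus
\begin{equation}\label{HF}
\mathcal H_{\sigma ba}=\sum_\tau\tau\hat F_{\sigma ba\tau}(m)+O(\ln2|m|).
\end{equation}

Introduce the sawtooth $B(v)=(N-1-2v)/(2N)$ for $0\le v<N$. It satisfies $\|B\|=N/4+O(1)$ and $\hat B(0)=0$. For $m\neq0$ we have $\hat B(m)=(1-e^{-iq})^{-1}=(iq)^{-1}+O(1)$. Also
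\[
\frac{w_{\sigma b}(x_a,q)}{\rho(x_a,q)}=c_{\sigma ba}+O(|q|),\qquad
c_{\sigma ba}=\langle\varphi_\sigma,P_b(x_a)\varphi_\sigma\rangle\ge0,\qquad
\sum_{\sigma,b}c_{\sigma ba}=1 .
\]
Insert these relations and Eq.~\eqref{HF} into Eq.~\eqref{split}. Each new error is $O(N\ln(2|m|)/|m|)$, so together they have norm $O(N)$ by Eq.~\eqref{pars}. With $*$ denoting convolution on $\Z_N$, we obtain
\begin{equation}\label{saw}
\Big\|E_T-\frac1{2\pi}\sum_{\sigma,b,a,\tau}ab\tau\,c_{\sigma ba}\,B*F_{\sigma ba\tau}\Big\|\lesssim\frac N\Delta
\end{equation}
uniformly in $T$. The weights $c_{\sigma ba}$ in this sum add up to $4$. The triangle inequality therefore gives
\begin{equation}\label{Kup}
K\le\frac{N\ln N}{2\pi}+O(N/\Delta).
\end{equation}

To attain this value, suppose that $\alpha$ is rational or that $e^{i\pi\alpha}$ is transcendental. Let $x$ run over the distinct distances $|\kappa_j-x_a|$ arising from all $\sigma,a,\tau$. By Appendix~\ref{aC}, the numbers $u(x)$ together with $2\pi$ are linearly independent over $\Q$. We apply Kronecker's theorem, as is customary in the theory of state transfer \cite{Godsil}. It provides positive integers $T$ for which all the $Tu(x)$ are arbitrarily close to $-Vx$ modulo $2\pi$, where $V=\lfloor N/4\rfloor$.

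By Eq.~\eqref{u}, the phase $e^{-ibT\omega(\kappa_j)}$ then approaches $e^{iab\tau V(\kappa_j-x_a)}$. So $F_{\sigma ba\tau}(v)$ approaches $F_0(v+ab\tau V)$, where
\[
F_0(v)=\frac1N\Big|\sum_{j=1}^Jj^{-1/2}e^{ihjv}\Big|^2,\qquad
\hat F_0(m)=\sum_{1\le j\le J-|m|}\frac1{\sqrt{j(j+|m|)}}=\ln N+O(\ln2|m|)
\]
for $m\ne0$. By Eq.~\eqref{pars}, $\|B*F_0-B\ln N\|\lesssim N$. At these times Eq.~\eqref{saw} shows that $E_T$ is within $O(N/\Delta)$ in norm of
\[
\frac{\ln N}\pi\,\big[B(v+V)-B(v-V)\big].
\]
The bracket has modulus $1/2+O(1/N)$ at every node, so Eq.~\eqref{Kup} is attained. In addition, Eqs.~\eqref{Gbound} and \eqref{I0} give $K\gtrsim N/\Delta$. With Eq.~\eqref{K} this proves our last result.

\begin{theorem}\label{t3}
For all $N\ge N_0$, $\alpha\in\mathbb R$ and $0<\epsilon\le1$,
\[
M_\epsilon\le\frac1\epsilon\Big[\frac{N\ln N}{2\pi}+O\Big(\frac N\Delta\Big)\Big].
\]
If $\alpha$ is rational or $e^{i\pi\alpha}$ is transcendental, then
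\[
\lim_{\epsilon\to0}\epsilon M_\epsilon=\frac{N\ln N}{2\pi}+O\Big(\frac N\Delta\Big)
\qquad\text{and}\qquad
\lim_{\epsilon\to0}\epsilon M_\epsilon\asymp N\ln N+\frac N\Delta .
\]
\end{theorem}

The hypothesis excludes only countably many $\alpha$. It holds for every algebraic $\alpha$, since by the Gelfond--Schneider theorem $e^{i\pi\alpha}$ is transcendental for algebraic irrational $\alpha$.

\section{Conclusion}

For a fixed M\"obius factor, the mixing time is of order $N/\epsilon$ exactly when the accuracy is polynomial in $N$. At arbitrary accuracy it is at most $(1+o(1))N\ln N/(2\pi\epsilon)$, and for every algebraic M\"obius factor this constant is optimal. For the QWC this replaces the bound $O(N\ln N/\epsilon^3)$ and shows that no bound $O(N/\epsilon)$ holds uniformly in $N$ and $\epsilon$.

The results also answer the tuning question of Ref.~\cite{MA} up to constant factors. At polynomial accuracy no twist beats $N/\epsilon$. Any twist with $\delta$ bounded away from zero attains this order and has an exactly uniform limit. For even $N$, the M\"obius strip $\alpha=1/2$ is such a choice. A nearly resonant twist costs a factor of order $1/\delta$, but only at accuracies of order $1/N$ or finer.

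We have not determined how small $\epsilon$ must be for the full logarithm to appear. We also do not know whether the arithmetic hypothesis in Theorem~\ref{t3} can be removed.

\appendix

\section{Cancellation at polynomial times}\label{aA}

We use the theorem of Arkhipov and Oskolkov \cite{AO}: for every real polynomial $P$ of degree at most $r$ and every $L$,
\begin{equation}\label{AO}
\Big|\sum_{1\le|n|\le L}\frac{e^{iP(n)}}n\Big|\lesssim_r1 .
\end{equation}
Oskolkov applied it to dispersive equations on the circle \cite{Osk}. Our phase is not a polynomial, so we extend the bound by the usual method for oscillatory singular integrals, with a Taylor expansion near the origin and van der Corput estimates away from it.

\emph{Claim.} Let $r\ge3$, $L\ge2$ and $0<\Lambda\le1/L$. Let $\phi$ be a real smooth function on $[-L,L]$ with $\Lambda\le|\phi^{(r)}|\le C_*\Lambda$. Then $\sum_{1\le|n|\le L}e^{i\phi(n)}/n=O_{r,C_*}(1)$.

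In the proof, constants may depend on $r$ and $C_*$. Put $X=\Lambda^{-1/r}$. For $|n|\le\min(X,L)$, replace $\phi$ by its Taylor polynomial of degree $r-1$. The error is $O(\Lambda\sum_{n\le X}n^{r-1})=O(1)$, and Eq.~\eqref{AO} bounds the resulting sum.

For the remaining range, let $\Sigma$ be a sum of $e^{i\phi(n)}$ over at most $\ell$ consecutive integers in $[-L,L]$, where $\ell\ge1$. Weyl differencing $j=r-2$ times \cite[Lemma 2.3]{Vaughan} gives
\[
|\Sigma|^{2^j}\le(2\ell)^{2^j-j-1}\sum_{|k_1|,\dots,|k_j|<\ell}\Big|\sum_ne^{i\phi_k(n)}\Big| .
\]
Here $\phi_k$ is the iterated difference of $\phi$ with steps $k_1,\dots,k_j$, and $n$ runs over the subinterval on which all shifts stay in the original interval. Terms with some $k_i=0$ contribute $O(\ell^j)$ to the outer sum. Otherwise $|\phi_k''|\asymp\mu:=\Lambda|k_1\cdots k_j|$. The second derivative test \cite[Theorem 2.2]{GK} then bounds the inner sum by $O(\ell\mu^{1/2}+\mu^{-1/2})$. Summing over $k$ gives
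\[
(|\Sigma|/\ell)^{2^{r-2}}\lesssim\ell^{-1}+(\Lambda\ell^{r-2})^{1/2}+(\Lambda\ell^r)^{-1/2}.
\]
For $\ell\le\ell_*:=\Lambda^{-1/(r-1)}$ the last term dominates. Longer intervals can be cut into $O(\ell/\ell_*)$ pieces of length at most $\ell_*$. Since $\Lambda\ell_*^r=\ell_*$, we get in all cases
\[
|\Sigma|/\ell\lesssim(X/\ell)^{r\vartheta}+\ell_*^{-\vartheta},\qquad\vartheta=2^{1-r}.
\]
Partial summation on the blocks $2^kX<\pm n\le2^{k+1}X$ now bounds the remaining range by a constant times
\[
\sum_{k\ge0}2^{-kr\vartheta}+L^{-\vartheta/(r-1)}\ln L\lesssim1 .
\]
This proves the claim.

To apply it, put $f(x,q)=\rho(x,q)\cos x$. For each $q\in[-\pi,\pi]$, including $q=0$, this function is analytic, periodic and nonconstant in $x$. It is therefore not a polynomial, and $\partial_x^rf(x_a,q)\ne0$ for some $r\ge A+3$. By compactness in $q$, there are $\eta=\eta(A)\in(0,1/8]$ and a finite set of such orders with the following property. For every $q$ and $a$, one of these orders satisfies $|\partial_x^rf|\asymp_A1$ on $|x-x_a|\le4\pi\eta$.

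The phase in Eq.~\eqref{Hil} is $\phi(n)=-bTq\,f(x_a+h(n+\beta),q)$. For $1\le T\le N^A$ and $N$ large in terms of $A$, it satisfies $|\phi^{(r)}|\asymp_AT|q|h^r\lesssim_AN^{-3}$ on $|n|\le\eta N$. The claim with $L=\eta N$ gives $\mathcal H_{\sigma ba}=O_A(1)$. The trivial bound covers the finitely many remaining $N$.

\section{The nearly resonant terms}\label{aB}

We show that $\|Z_T\|\lesssim N+T/N$. Because $\|Z_T\|\lesssim N/\Delta$, we may assume $0<\delta<1/4$. Fix $\sigma$ and $b$, and let $x_0$ be the point of $(\pi/N)(\sigma\alpha+\Z)$ nearest to $\pi/2$. Midpoints other than $x_0$ and $x_0-\pi$ are at distance at least $3\pi/(4N)$ from the edges. Their central terms are $O(N/|m|)$ and contribute $O(N)$ in norm.

The remaining terms correspond to the momentum pairs $x_0\pm y$ with $y\in\Gamma_\sigma-x_0$ and $y\ne0,\pi$, for which $q\equiv2y\pmod{2\pi}$. Their contribution to $Z_T(v)$ is
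\begin{equation}\label{res}
\frac T{N^2}\sum_yg(y)e^{2iyv},
\end{equation}
where, with $\Phi(z)=(1-e^{-iz})/(iz)$,
\[
g(y)=\langle P_b(x_0-y)\varphi_\sigma,P_b(x_0+y)\varphi_\sigma\rangle\,
\Phi\big(bT[\omega(x_0+y)-\omega(x_0-y)]\big).
\]
Restoring $y=0,\pi$, when they lie on the grid, changes the norm by $O(T/N)$. Expand $g=\sum_lg_le^{ily}$. The sum over the full grid selects $l\equiv-2v\pmod N$, and each $l$ is selected by at most two nodes. So the norm of Eq.~\eqref{res} is $O\big((T/N)(1+\sum_l|g_l|)\big)$.

Put $\mu=1+T|\cos x_0|$. As in Eq.~\eqref{Om}, the argument of $\Phi$ is $bT\cos x_0\sin y$ times a function that is $\asymp1$ and has bounded derivative. Since $|\Phi(z)|+|\Phi'(z)|\lesssim(1+|z|)^{-1}$,
\[
|g(y)|+\mu^{-1}|g'(y)|\lesssim(1+\mu|\sin y|)^{-1}.
\]
A smooth dyadic partition of unity splits $g$ into pieces $g^{(k)}$, $k\ge0$, supported where $1+\mu|\sin y|\asymp2^k$. This set has measure $O(2^k/\mu)$, and on it $|g^{(k)}|+\mu^{-1}|\partial_yg^{(k)}|\lesssim2^{-k}$. The Cauchy--Schwarz inequality with weights $1+l^2/\mu^2$ gives
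\[
\sum_l|g_l^{(k)}|\lesssim\mu^{1/2}\|g^{(k)}\|_{L^2}+\mu^{-1/2}\|\partial_yg^{(k)}\|_{L^2}\lesssim2^{-k/2}.
\]
Summing over $k$ gives $\sum_l|g_l|\lesssim1$, as required.

\section{Independence of the eigenphases}\label{aC}

\emph{Claim.} There is an absolute constant $\eta\in(0,1/8]$ with the following property. Let $y$ be a root of unity or a transcendental number. Let $\theta_1,\dots,\theta_n\in(0,2\pi\eta]$ be distinct, and suppose that each $e^{i\theta_j}$ is a root of unity times $y^{\pm1}$. Then $2\pi,u(\theta_1),\dots,u(\theta_n)$ are linearly independent over $\Q$.

Section~\ref{s5} uses this with $y=e^{i\pi\alpha/N}$. Let $\Q^{\rm ab}$ be the field generated by all roots of unity, and let $\mathbb F=\Q^{\rm ab}(y)$. This field contains $i$, $\sqrt2$ and every $\cos\theta_j$. Put $z_j=e^{2i\theta_j}$ and $D(z)=6-z-z^{-1}$. Then
\begin{equation}\label{eiu}
e^{iu(\theta_j)}=\frac{\sqrt{D(z_j)}+2i\cos\theta_j}{\sqrt8}.
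\end{equation}
The zeros of $D$ are $(3+2\sqrt2)^{\pm1}$, and both are simple. We first show that no $D(z_j)$, and no product $D(z_j)D(z_l)$ with $j\ne l$, is a square in $\mathbb F$.

Suppose $y$ is transcendental. Using $D(z)=D(1/z)$, write $D(z_j)=D(\zeta_jy^2)$. The roots of unity $\zeta_j$ are distinct, because the values $D(z_j)=6-2\cos2\theta_j$ are distinct. As rational functions of $y$, the $D(\zeta_jy^2)$ have simple zeros and pairwise disjoint zero sets. This proves the assertion in this case.

Suppose $y$ is a root of unity. Following the method of Dvornicich and Zannier \cite{DZ}, we combine two known theorems.
\begin{itemize}
\item Loxton \cite{Loxton}: an algebraic integer in $\Q^{\rm ab}$ whose conjugates all have modulus at most $R$ is a sum of $O_R(1)$ roots of unity.
\item Laurent \cite{Laurent}: the torsion points of a subvariety of $(\mathbb C^*)^d$ lie in finitely many torsion translates of subtori, each contained in that subvariety.
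\end{itemize}
Let $z,z'$ be roots of unity such that $D(z)D(z')$ is a square in $\Q^{\rm ab}$. Its square root is an algebraic integer whose conjugates have modulus at most $8$. By Loxton's theorem, $(z,z')$ extends to a torsion point on one of finitely many varieties
\[
(\zeta_1+\dots+\zeta_d)^2=D(z)D(z') .
\]
By Laurent's theorem, this point lies on one of finitely many translates of subtori contained in these varieties. The translates on which $(z,z')$ is constant account for finitely many pairs.

On any other translate, we move from the given point along a suitable one-parameter subgroup. This shows that $D(z\xi^k)D(z'\xi^{k'})$ is the square of a Laurent polynomial in $\xi$, for some integers $(k,k')\ne(0,0)$. Each factor has only simple zeros, so the two factors must share a zero. At that zero, both $z\xi^k$ and $z'\xi^{k'}$ belong to $\{(3+2\sqrt2)^{\pm1}\}$. Comparing moduli gives $k'=\pm k$, and comparing arguments gives $z'=z^{\pm1}$.

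Thus only finitely many pairs with $z'\ne z^{\pm1}$ make $D(z)D(z')$ a square. Since $D(1)=4$, this also covers the case in which $D(z)$ itself is a square. Choose $\eta$ so small that no coordinate of an exceptional pair equals $e^{2i\theta}$ with $0<\theta\le2\pi\eta$. The assertion follows.

Finally, let $\mathcal G$ be the Galois group over $\mathbb F$ of the field generated by all the $\sqrt{D(z_j)}$. It multiplies $\sqrt{D(z_j)}$ by a character $\chi_j:\mathcal G\to\{\pm1\}$, and we have just shown that these characters are distinct and nontrivial. By Eq.~\eqref{eiu}, each $g\in\mathcal G$ sends $\mu_j=e^{2iu(\theta_j)}$ to $\mu_j^{\chi_j(g)}$.

A rational linear relation would give $\prod_j\mu_j^{n_j}=1$ with integers $n_j$ and some $n_l\ne0$. Apply $g$, raise to the power $\chi_l(g)$, and multiply over $g\in\mathcal G$. Orthogonality of characters leaves $\mu_l^{n_l|\mathcal G|}=1$. Then $e^{iu(\theta_l)}$ is a root of unity, and Eq.~\eqref{eiu} puts $\sqrt{D(z_l)}$ in $\mathbb F$. This contradiction proves the claim.

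\end{document}
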